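# Matter Statistics Decides the Fate of Scarred Oscillations in Gauge Theories beyond 1+1D

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerics on narrow cylinders indicate that quantum many-body scarring survives in the 2+1D U(1) quantum link model with dynamical matter, and that it is much stronger for hard-core bosons than for fermions. We prove the persistence of the oscillations and their dependence on statistics at large mass, in the undeformed model, on lattices of unbounded size, and in every spatial dimension $d\ge2$. After a quench from a charge-proliferated state, the chiral condensate and the fidelity are given, with controlled errors, by the return amplitude of one flux string. For bosons the ends of the string bind. In 2+1D the bound state carries more than 83% of the spectral weight, keeps the oscillations above 66% of their initial amplitude throughout the controlled time window, and generates an equally spaced tower. For fermions at most $1/54$ of the amplitude survives dephasing. The difference comes from a single exchange sign.

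***Introduction.—*** Quantum many-body scarring (QMBS) allows special initial states of an interacting system to oscillate long after they would be expected to relax. The oscillations are supported by a tower of nearly equally spaced levels [1,2]. The first example is equivalent to a lattice gauge theory, the 1+1D spin-1/2 U(1) quantum link model (QLM) [3,4]. At nonzero mass, this model also shows scarring from its charge-proliferated state [5,6].

Osborne, McCulloch, and Halimeh [7] followed this quench into 2+1D, using matrix product states on cylinders of circumference four at $m=0.84\kappa$. Oscillations and revivals persisted for hard-core bosonic matter and faded quickly for fermionic matter. Their work left open whether this holds for wide systems and long times, and why statistics should matter so much.

Other results do not settle these questions. Exact scars are known in 2+1D pure gauge theories [8–10] and in two-flavor 1+1D theories [11], and there is numerical evidence for non-Abelian theories with matter [12]. Ground states of the bosonic and fermionic 2+1D QLM were found to be similar away from small mass [13]. In the dimer limit of $\mathbb Z_2$ gauge theories, statistics enters through a local hopping phase [14].

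In this Letter, we answer both questions at large mass, in 2+1D, 3+1D, and beyond. We build on the idea that long-lived oscillations come from a zero-momentum quasiparticle [15–17], which also underlies the magnon picture of scars [18]. Our contribution is to find that quasiparticle in the higher-dimensional QLM, to prove that its weight depends drastically on statistics, and to bound the many-body corrections. All proofs are in the Supplemental Material (SM).

***Model.—*** On a $d$-dimensional periodic cubic lattice of even side $L\ge4$, we take

$$
H=-\frac\kappa2\sum_{\mathbf r,a}\left(\xi_{\mathbf r,a}\,\phi^\dagger_{\mathbf r}s^+_{\mathbf r,a}\phi_{\mathbf r+\mathbf e_a}+\text{H.c.}\right)+m\sum_{\mathbf r}(-1)^{\mathbf r}\phi^\dagger_{\mathbf r}\phi_{\mathbf r},\tag{1}
$$

with Gauss's law

$$
\phi^\dagger_{\mathbf r}\phi_{\mathbf r}-\frac{1-(-1)^{\mathbf r}}2=\sum_a\left(s^z_{\mathbf r,a}-s^z_{\mathbf r-\mathbf e_a,a}\right).
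$$

The matter field $\phi$ is fermionic or hard-core bosonic, and each link carries a spin 1/2. For $d=2$ this is the isotropic model without plaquette term used for the main quench of Ref. [7]. The staggering signs $\xi=\pm1$ can be absorbed into $s^\pm$.

Draw $s^z$ as an arrow. Call a link $e$ *marked*, $x_e=1$, if its arrow points from an odd to an even site, and let $\sigma_e^+$ mark it. Set $f^\dagger=\phi$ on even sites, $f^\dagger=\phi^\dagger$ on odd sites, and $n=f^\dagger f$. A site with $n=1$ is uncharged, and we call it a *hole*. Gauss's law says that $d-1+n_{\mathbf r}$ marked links meet at $\mathbf r$. Each sublattice therefore has $N=\frac12\sum n_{\mathbf r}$ holes.

For $m<0$, up to a constant,

$$
H=\Delta\left[N-\epsilon(A+A^\dagger)\right],\qquad A^\dagger=\sum_e a_e^\dagger,\qquad a^\dagger_e=\sigma^+_ef^\dagger_vf^\dagger_w,\tag{2}
$$

where $v$ and $w$ are the odd and even ends of $e$, $\Delta=2|m|$, and $\epsilon=\kappa/4|m|$. The sign of $m$ does not affect our observables, because $H$ is real and $(-1)^N$ maps $H(m)$ to $-H(-m)$.

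A charge-proliferated state $|D\rangle$ is a basis state with $N=0$. It has $M=(d+1)L^d/2$ unmarked links. We focus on the *aligned* state. Its arrows along $\mathbf e_2,\dots,\mathbf e_d$ all point in the positive direction, and its arrows along $\mathbf e_1$ point from even to odd sites. Every line along $\mathbf e_1$ then obeys the 1+1D Gauss law, which is the criterion used to choose the initial state in Ref. [7].

***Scarring dynamics.—*** We study the chiral condensate $\mathcal C(t)=1-2\langle N\rangle_t/L^d$ and the fidelity $\mathcal F(t)=|\langle D|e^{-iHt}|D\rangle|^2$. Define

$$
\eta=\Delta\epsilon^2=\frac{\kappa^2}{8|m|},\qquad\tau=\eta t,\qquad K=[A^\dagger,A],
$$

and the return amplitude of one pair of holes,

$$
G_L(\tau)=M^{-1}\langle D|A\,e^{-i\tau(K+M)}A^\dagger|D\rangle .
$$

Throughout, $c$ denotes positive constants that depend only on $d$.

**Theorem 1.** *Let $|D\rangle$ be any charge-proliferated state, with either statistics.*

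*(a) For all $L$, all $\epsilon\le1$, and all $t\ge0$,*

$$
\left|\mathcal C(t)-1+2(d+1)\epsilon^2\left(1-\operatorname{Re}\left[e^{-i\Delta t}G_L(\tau)\right]\right)\right|\le c\,\epsilon^3(1+\tau)^{2d}.\tag{3}
$$

*(b) Let $L\to\infty$ with $\lambda=\epsilon^2M$ fixed. There is a real $E_0$, independent of $t$, such that uniformly on every bounded interval of $\tau$,*

$$
\langle D|e^{-iHt}|D\rangle=e^{-iE_0t}\exp\left[-\lambda\left(1-e^{-i\Delta t}G_L(\tau)\right)\right]+o(1).\tag{4}
$$

Thus $|G_L|$ is the envelope of the oscillations. Its dephasing scale, $\tau\sim1$, corresponds to of order $\epsilon^{-2}$ periods. Equation (3) controls the much longer window $\tau\ll\epsilon^{-1/2d}$, uniformly in the volume. Our main result determines what remains of the envelope.

**Theorem 2.** *For the aligned state, $G_L(\tau)\to G(\tau)=\int e^{-iE\tau}d\mu(E)$ as $L\to\infty$, uniformly on bounded intervals, where $\mu$ is a probability measure. Put $\beta=\sqrt{d^2-1}$ and $\Lambda=4d+1$.*

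*(a) For bosons, $\mu$ has an atom of weight $Z$ at an energy $E_B$, with*

$$
Z>\left[1+1.38\,(2\beta/\Lambda)^2\right]^{-1},\qquad 0\le\Lambda+1+\frac{4\beta^2}{\Lambda}-E_B<0.03 .\tag{5}
$$

*Hence $|G(\tau)|\ge2Z-1$ for all $\tau$.*

*(b) For fermions, $\mu$ is the sum of an absolutely continuous measure and a measure of mass at most*

$$
w_d=\frac1{2(d+1)^2(d^2-1)}.\tag{6}
$$

*Hence $\limsup_{\tau\to\infty}|G(\tau)|\le w_d$.*

| | Bosons: bound-state weight | Bosons: envelope, all $\tau$ | Fermions: envelope, late $\tau$ |
|---|---|---|---|
| 2+1D | $>0.83$ | $>0.66$ | $\le1/54$ |
| 3+1D | $>0.79$ | $>0.58$ | $\le1/256$ |
| any $d\ge2$ | $>0.74$ | $>0.48$ | $\le1/54$ |

By Eq. (4), the fidelity revives to $\exp[-2\lambda(1-|G|)]+o(1)$ in each period. In 2+1D, the limiting bosonic peaks never fall below $e^{-0.68\lambda}$. The fermionic peaks drop below $e^{-1.96\lambda}$ at late $\tau$. The same formula yields the tower.

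**Corollary.** *Take the aligned state and the limit of Theorem 1(b). Weight each eigenvalue $E$ of $H$ by its squared overlap with $|D\rangle$. For each integer $n\ge0$, the distribution of $(E-E_0-n\Delta)/\eta$ converges vaguely to $e^{-\lambda}\lambda^n\mu^{*n}/n!$, where $\mu^{*n}$ is the $n$-fold convolution.*

For bosons, a weight of at least $e^{-\lambda}(\lambda Z)^n/n!$ therefore concentrates at each of the equally spaced energies

$$
E_n=E_0+n(\Delta+\eta E_B).\tag{7}
$$

For fermions, all sharp levels in the $n$th band together carry at most $e^{-\lambda}(\lambda w_d)^n/n!$.

The mechanism is visible in the explicit form of $K$:

$$
K=\sum_{e=(vw)}\left[x_en_vn_w-(1-x_e)(1-n_v)(1-n_w)\right]+\sum_{\mathbf r}\theta_{\mathbf r}\sum_{\substack{e=(\mathbf rv),\ e'=(\mathbf rw)\\ e\ne e'}}\sigma^+_e\sigma^-_{e'}f^\dagger_vf_w .\tag{8}
$$

Here $\theta_{\mathbf r}=1$ for fermions and $\theta_{\mathbf r}=2n_{\mathbf r}-1$ for bosons. A hole hops across an intermediate site $\mathbf r$ and drags a string of reversed arrows. For bosons only, the hop changes sign when the intermediate site is the other hole.

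The string length acts as the coordinate of a particle on a half-line, with hopping strength $2\beta$. The first site is detuned by $4d+1$ for bosons and by $1$ for fermions, and binding requires a detuning above $2\beta$. The bosonic pair is therefore bound and the fermionic pair is not. A contact term on U-shaped strings corrects this picture, and the bounds (5) and (6) include it.

***Quantum simulation.—*** The bosonic model in $d=2$ is the target of the Bose–Hubbard simulator of Ref. [19]. Testing our results requires only a product initial state and occupation measurements. To leading order, the persistent part of the condensate has amplitude $3Z\kappa^2/8m^2$ and frequency

$$
\omega=2|m|+\frac{E_B}{8}\frac{\kappa^2}{|m|},\qquad 1.41<\frac{E_B}8<1.42 .
$$

The two statistics separate on the time scale $|m|/\kappa^2$. The condensate signal is small, but the fidelity has order-one contrast when $\lambda=3\kappa^2L^2/32m^2$ is of order one. We have not analyzed the simulator's own corrections to Eq. (1).

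***Discussion and outlook.—*** We have shown that the oscillations, the revivals, and the sensitivity to statistics reported in Ref. [7] occur at large mass on lattices of unbounded size, and that they extend to 3+1D. The dynamics distinguishes bosons from fermions at leading order in a regime where the ground states appear similar [13].

Our theorems are asymptotic in $\kappa/|m|$ and do not cover the value $m=0.84\kappa$ of Ref. [7]. Equation (3) holds in the thermodynamic limit at fixed mass, whereas Eq. (4) lets the mass grow with $L$. The Corollary concerns spectral weight, and we make no claim about individual eigenstates or their entanglement. Collisions between bound pairs may damp the oscillations beyond our time window [20]. Finding that lifetime, and adding a plaquette term, are natural next steps.

---

# Supplemental Material

## Flux strings on the aligned state

The string basis below follows the treatment of holes in antiferromagnets [21]. Here it involves no approximation, because the aligned state on $\mathbb Z^d$ has no directed loops.

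**The operator $K$.** The operators $a_e^\dagger$ and $a_{e'}$ commute when the links are disjoint. For $e=e'$, their commutator is the bracket in Eq. (8). For distinct links $e=(\mathbf rv)$ and $e'=(\mathbf rw)$,

$$
[a_e^\dagger,a_{e'}]=\sigma_e^+\sigma_{e'}^-\left[n_{\mathbf r}f_v^\dagger f_w-(1-n_{\mathbf r})f_wf_v^\dagger\right].
$$

Commuting or anticommuting the last two factors gives Eq. (8). In particular, $[K,N]=0$ and $K|D\rangle=-M|D\rangle$.

The bracket in Eq. (8) equals

$$
-(1-x_e)+(1-x_e)(n_v+n_w)+(2x_e-1)n_vn_w .
$$

For $N=1$ there are $M-1$ unmarked links, and $d$ of them meet at each hole. The diagonal entries of $K+M$ are therefore $2d+1$ plus a contact term. This term is $+1$ if a marked link joins the holes, $-1$ if an unmarked link joins them, and zero otherwise.

Each off-diagonal entry moves a hole along a marked link and then along an unmarked one, flipping both. In the basis $f^\dagger_{\rm odd}f^\dagger_{\rm even}|0\rangle$, its amplitude is $\theta_{\mathbf r}$ at the intermediate site. Each hole has at most $d(d+1)$ moves, so $\|K+M\|\le c$ in this sector.

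**Strings.** Work first on $\mathbb Z^d$. In the aligned state, arrows leave an even site in the $d+1$ directions $u\in\{\pm\mathbf e_1,\mathbf e_2,\dots,\mathbf e_d\}$. They leave an odd site in the $d-1$ directions $u'\in\{\mathbf e_2,\dots,\mathbf e_d\}$.

A string of length $\ell$ is a path from an even site (the tail) to an odd site (the head), with steps $u_1,u_1',u_2,\dots,u'_{\ell-1},u_\ell$. Its configuration has the arrows on the path reversed and a hole at each end. The height $r_2+\dots+r_d$ never decreases along the path and increases at every primed step. Paths are therefore self-avoiding, and different paths give different configurations.

The head has $d$ marked links, which give the following moves.

1. Through any of its $d-1$ outgoing links, followed by any $u$, the string grows by one.
2. Through the last link of the path, followed by one of the $d$ other forward links, $u_\ell$ changes.
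3. For $\ell\ge2$, through the last two links of the path, the string shrinks by one.

The tail has the mirror-image moves. The intermediate site is a hole only in move 2 at $\ell=1$.

The ends differ in height by at least $\ell-1$. They are therefore adjacent only for $\ell=1$, with contact term $+1$, and for the U-shaped strings $\ell=2$, $u_1=-u_2=\pm\mathbf e_1$, with contact term $-1$.

Let $|u_1\cdots u_\ell\rangle$ denote the normalized sum over the tail position and all primed steps. These vectors span an invariant space $\mathcal H=\bigoplus_{\ell\ge1}(\mathbb C^{d+1})^{\otimes\ell}$. Put

$$
|\bar u\rangle=(d+1)^{-1/2}\sum_u|u\rangle,\qquad|\ell\rangle=|\bar u\rangle^{\otimes\ell}.
$$

The vector $A^\dagger|D\rangle/\sqrt M$ corresponds to $|1\rangle$.

Let $V_h$ append $|\bar u\rangle$, and let $P_h$ project the last factor onto $|\bar u\rangle$. The sum of the head moves is

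$$
T_h=\beta(V_h+V_h^\dagger)+(d+1)P_h-1 .
$$

Define $T_t$ in the same way at the tail. Let $\Pi_1$ project onto $\ell=1$, and $\Pi_U$ onto the two U-shaped words. For fermions and bosons, $K+M$ becomes

$$
\begin{aligned}
K_F&=2d+1+T_h+T_t+\Pi_1-\Pi_U,\\
K_B&=2d+1-T_h-T_t+\Pi_1\left[4(d+1)P_h-3\right]-\Pi_U .
\end{aligned}\tag{S1}
$$

The measure $\mu$ is the spectral measure of $|1\rangle$.

A sequence of $k$ moves stays in a box of side $O(k)$. The $k$th moment on the torus thus agrees with that of $\mu$ for $L>ck$. Since all the operators are uniformly bounded, the exponential series gives $G_L\to G$ uniformly on bounded intervals.

**Two simplifications.** The exchange $\mathbf e_1\leftrightarrow-\mathbf e_1$ commutes with Eq. (S1) and fixes $|1\rangle$. We may therefore replace $\Pi_U$ by $|\chi\rangle\langle\chi|$, where

$$
|\chi\rangle=\frac{|\mathbf e_1,-\mathbf e_1\rangle+|-\mathbf e_1,\mathbf e_1\rangle}{\sqrt2}=\gamma|2\rangle+|\chi_\perp\rangle,\qquad\gamma=\frac{\sqrt2}{d+1}.
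$$

Write $K_{B,F}=K^0_{B,F}-|\chi\rangle\langle\chi|$. The operators $K^0$ preserve $\mathcal H_s=\operatorname{span}\{|\ell\rangle\}$ and its complement $\mathcal H_\perp$. On $\mathcal H_s$ they are tridiagonal:

| | Diagonal, $\ell=1$ | Diagonal, $\ell\ge2$ | Off-diagonal |
|---|---|---|---|
| $K^0_B$ | $\Lambda+1$ | $1$ | $-2\beta$ |
| $K^0_F$ | $\Lambda+1$ | $\Lambda$ | $2\beta$ |

We also need

$$
-d\le T_h,\,T_t\le d+\beta(2-\Pi_1).\tag{S2}
$$

Indeed, $V_h$ is an isometry whose range lies in the ranges of both $P_h$ and $1-\Pi_1$. Hence

$$
2\beta|\langle\psi|V_h|\psi\rangle|\le(d+1)\|P_h\psi\|^2+(d-1)\|\psi\|^2,
$$

$$
2|\langle\psi|V_h|\psi\rangle|\le\|(1-\Pi_1)\psi\|^2+\|\psi\|^2 .
$$

These give the lower and upper bounds, respectively.

## Bosonic matter: proof of Theorem 2(a)

Put $\nu=2\beta/\Lambda<1/2$. On $\mathcal H_s$, the operator $K_B^0$ has the normalized eigenvector $\psi^0_\ell=\sqrt{1-\nu^2}\,(-\nu)^{\ell-1}$, with eigenvalue

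$$
E^0=\Lambda+1+4\beta^2/\Lambda .
$$

It is a rank-one perturbation of a uniform half-line, so the rest of its spectrum on $\mathcal H_s$ is at most $1+4\beta<\Lambda$. On $\mathcal H_\perp$ we have $\Pi_1P_h=0$, so Eqs. (S1) and (S2) give $K_B^0\le\Lambda$. The gap satisfies $E^0-\Lambda\ge7/3$.

Next,

$$
\delta:=|\langle\chi|\psi^0\rangle|^2=\gamma^2\nu^2(1-\nu^2)<0.03 .
$$

It equals $184/6561$ for $d=2$ and is at most $3/128$ for $d\ge3$. By the min–max principle, $K_B$ has exactly one eigenvalue above $\Lambda$, and it lies in $[E^0-\delta,E^0]$. This is $E_B$. In particular, $E_B-\Lambda>2.3$.

Let $\psi$ be its eigenvector, with components $\psi_\ell$ in $\mathcal H_s$ and $\psi_\perp$ in $\mathcal H_\perp$. We bound these in turn.

*First row.* The eigenvalue equation gives $\psi_2=-(E_B-\Lambda-1)\psi_1/2\beta$. Hence $|\psi_2|\le\nu|\psi_1|$.

*Rows $\ell\ge3$.* Square summability gives $\psi_{\ell+1}=-\zeta\psi_\ell$ for $\ell\ge2$, where $E_B-1=2\beta(\zeta+1/\zeta)$ and $0<\zeta<1$. Since

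$$
E^0-1-5\beta=\frac{(\Lambda-\beta)(\Lambda-4\beta)}\Lambda>\frac34>\delta,
$$

we have $\zeta<1/2$.

*The complement.* Here $\psi_\perp=-(E_B-K_B^0)^{-1}\chi_\perp\,\langle\chi|\psi\rangle$. Taking the overlap with $\chi_\perp$ gives

$$
\langle\chi|\psi\rangle=\frac{\gamma\psi_2}{1+\langle\chi_\perp|(E_B-K_B^0)^{-1}|\chi_\perp\rangle}.
$$

The resolvent is positive on $\mathcal H_\perp$, with norm below $1/2.3$. Hence $\|\psi_\perp\|\le\gamma|\psi_2|/2.3$.

These bounds show that $\psi_1\ne0$. With $\gamma^2\le2/9$, they give

$$
\frac1Z=\frac{\|\psi\|^2}{|\psi_1|^2}\le1+\nu^2\left(\frac43+\frac{2/9}{2.3^2}\right)<1+1.38\,\nu^2 .
$$

The rest of $\mu$ has mass $1-Z$, so $|G|\ge2Z-1$. ∎

## Fermionic matter: proof of Theorem 2(b)

Let $I=[\Lambda-4\beta,\Lambda+4\beta]$. Equation (S2) gives

$$
K_F\le\Lambda+4\beta-(2\beta-1)\Pi_1,
$$

so there is no spectrum above $I$.

**Absolute continuity inside $I$.** For $\operatorname{Im}z>0$, let $\mathcal G(z)=\langle1|(z-K_F)^{-1}|1\rangle$. Let $\mathcal G_2$ be the diagonal resolvent element at $|2\rangle$ after deleting $|1\rangle$. Deleting $|2\rangle$ as well decouples $\mathcal H_\perp$ from the uniform half-line $\ell\ge3$. Two Schur complements then give

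$$
\frac1{\mathcal G}=z-\Lambda-1-4\beta^2\mathcal G_2,\qquad\operatorname{Im}\frac1{\mathcal G_2}\ge4\beta^2|\operatorname{Im}g|,
$$

where $g$ is the endpoint resolvent of the half-line. The second relation uses the fact that every diagonal resolvent element has nonpositive imaginary part.

The function $g$ has a semicircular spectral density on $I$. Near any compact subinterval of the interior of $I$, it follows that $-\operatorname{Im}\mathcal G_2\ge b|\mathcal G_2|^2$ for some $b>0$. Therefore

$$
|1/\mathcal G|\ge\max\left\{4\beta^2b\,|\mathcal G_2|^2,\ |z-\Lambda-1|-4\beta^2|\mathcal G_2|\right\}.
$$

If the subinterval avoids $\Lambda+1$, then $\mathcal G$ is bounded near it. So $\mu$ is absolutely continuous on $I$, apart from possible atoms at $\Lambda+1$ and at the two endpoints.

**The remaining weight.** Let $X$ consist of these atoms and of all energies below $I$. Project onto the cyclic subspace of $|1\rangle$ and identify that subspace with $L^2(\mu)$. This contraction turns $K_F$ into multiplication by $E$. Denote the images of $|\ell\rangle$ and $|\chi\rangle$ by $F_\ell$ and $F_\chi$. Then $F_1=1$ and, $\mu$-almost everywhere,

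$$
\begin{aligned}
E-\Lambda-1&=2\beta F_2,\\
(E-\Lambda)F_2&=2\beta(1+F_3)-\gamma F_\chi,\\
(E-\Lambda)F_\ell&=2\beta(F_{\ell-1}+F_{\ell+1}),\qquad\ell\ge3 .
\end{aligned}\tag{S3}
$$

At an atom in $I$, the sequence $F_\ell(E)$ is square summable by Bessel's inequality. The last recursion has no nonzero square-summable solution for $E\in I$. Hence $F_2=F_3=0$, and $|F_\chi|=2\beta/\gamma$.

Below $I$, write $E=\Lambda-2\beta(\zeta+1/\zeta)$ with $0<\zeta<1$. Since $\sum_\ell\ell^{-2}\|F_\ell\|^2<\infty$, the sequence $F_\ell(E)$ grows at most linearly for almost every $E$. This excludes the exponentially growing solution, so $F_3=-\zeta F_2$. The first two lines of Eq. (S3) then give

$$
\gamma F_\chi=2\beta\left(1+\frac{F_2}\zeta\right)=-2\beta\left(\frac1{\zeta^2}+\frac1{2\beta\zeta}\right).
$$

Thus $|F_\chi|\ge2\beta/\gamma$ almost everywhere on $X$. Since $\|F_\chi\|\le1$,

$$
\mu(X)\le\frac{\gamma^2}{4\beta^2}=w_d .
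$$

The Riemann–Lebesgue lemma gives the bound on $G$. ∎

## Many-body dynamics: proof of Theorem 1

We combine a local Schrieffer–Wolff transformation [22,23] with Lieb–Robinson bounds [24,25]. All operators below are even in the fermions, so those with disjoint supports commute.

**Change of frame.** Put $B=[A,K]$ and

$$
S=\epsilon(A-A^\dagger)-\tfrac23\epsilon^3(B-B^\dagger).
$$

We use the identities

$$
\begin{aligned}
[A-A^\dagger,N]&=A+A^\dagger,&\qquad[A-A^\dagger,A+A^\dagger]&=-2K,\\
[A-A^\dagger,K]&=B+B^\dagger,&\qquad[B-B^\dagger,N]&=B+B^\dagger .
\end{aligned}
$$

They show that the terms of order $\epsilon$ and $\epsilon^3$ in $e^SHe^{-S}/\Delta$ cancel, and that the term of order $\epsilon^2$ is $\epsilon^2K$. Taylor's formula with integral remainder gives

$$
e^SHe^{-S}=H_0+R,\qquad H_0=\Delta N+\eta K,\qquad R=\eta\epsilon^2\sum_{\mathbf r}R_{\mathbf r}.\tag{S4}
$$

Each $R_{\mathbf r}$ is an average of operators of bounded norm and range, conjugated by $e^{yS}$ with $0\le y\le1$.

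**Locality.** We use the Lieb–Robinson bound in the following form [24,25]. Evolve a local operator for a time $s$ under an even interaction of bounded range and strength. For every $l\ge0$, the result is within $ce^{-l/c}$ in norm of an even operator supported within distance $c(1+|s|)+l$ of the original one.

The term $\Delta N$ is on-site and commutes with $K$, so $H_0$ spreads operators only through $\tau$. Suppose a local operator is conjugated a bounded number of times by $e^{yS}$ with $|y|\le1$, or by $e^{iH_0s}$ with $|s|\le t$. The result $O$ is then localized, with exponential tails, within a radius $\rho=c(1+\tau)$. Summing over its shells gives

$$
\|[S,O]\|\le c\epsilon\rho^d,\qquad\|[S,[S,O]]\|\le c\epsilon^2\rho^{2d},\qquad\|[R,O]\|\le c\eta\epsilon^2\rho^d .\tag{S5}
$$

For the last bound, move the conjugations inside $R_{\mathbf r}$ onto $O$.

**(a) The condensate.** The initial energy in Eq. (2) is zero. Energy conservation gives the exact identity

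$$
\langle N\rangle_t=2\epsilon\operatorname{Re}\langle A\rangle_t .\tag{S6}
$$

In the new frame the initial state is $e^S|D\rangle$, and the observable is

$$
e^SAe^{-S}=A-\epsilon K+O(\epsilon^2L^d).
$$

Apply Duhamel's formula to each local term of $A-\epsilon K$. By Eq. (S5), dropping $R$ costs at most $c\epsilon^2\tau\rho^d$ per term.

Write $A(t)=e^{iH_0t}Ae^{-iH_0t}$, and note that $K$ commutes with $H_0$. Expanding the outer conjugation with Eq. (S5) gives

$$
\langle A\rangle_t=\langle D|A(t)|D\rangle-\epsilon\langle D|[A-A^\dagger,A(t)]|D\rangle-\epsilon\langle D|K|D\rangle+O(\epsilon^2\rho^{2d}L^d).
$$

Now $A(t)|D\rangle=0$, $K|D\rangle=-M|D\rangle$, and $\langle D|A(t)A^\dagger|D\rangle=Me^{-i\Delta t}G_L(\tau)$. Hence

$$
\langle A\rangle_t=\epsilon M\left(1-e^{-i\Delta t}G_L(\tau)\right)+O(\epsilon^2\rho^{2d}L^d).
$$

Inserting this into Eq. (S6) proves Eq. (3).

**(b) The fidelity.** Fix $\lambda$ and a bound on $\tau$. Implied constants may now depend on both, and $\epsilon=O(L^{-d/2})$.

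Let $\psi_s=e^{-iH_0s}e^S|D\rangle$ and $\bar R=\langle D|R|D\rangle$. Since $|D\rangle$ is a product state, locality makes the covariances of the $R_{\mathbf r}$ in $\psi_s$ exponentially summable. The variance of $R$ is therefore $O(\eta^2\epsilon^4L^d)$.

Since $|D\rangle$ is also an eigenstate of $H_0$, the first bound in Eq. (S5) gives $\langle\psi_s|R|\psi_s\rangle-\bar R=O(\eta\epsilon^3L^d)$. Together these imply $\|(R-\bar R)\psi_s\|=O(\eta\epsilon)$. By Duhamel's formula, replacing $R$ by $\bar R$ changes the evolved vector by $O(\epsilon)$.

The cubic part of $S$ has norm $O(\epsilon^3L^d)=O(\epsilon)$ and may also be dropped. Put $Y=\epsilon(A-A^\dagger)$, $Y'=e^{-iH_0t}Ye^{iH_0t}$, and $E_0=\bar R-\eta M$. Then

$$
\langle D|e^{-iHt}|D\rangle=e^{-iE_0t}\langle D|e^{-Y}e^{Y'}|D\rangle+O(\epsilon).\tag{S7}
$$

We evaluate this by the moment method for quantum central limit theorems [26].

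*The series converges uniformly.* Between the sectors $N=n$ and $N=n+1$, the matrix $A^\dagger$ has entries of modulus at most one. It has at most $dL^d$ nonzero entries per column and $d(n+1)$ per row. Its norm is thus at most $d\sqrt{(n+1)L^d}$. It follows that

$$
\|Y^k|D\rangle\|=\|Y'^k|D\rangle\|\le(c\sqrt\lambda)^k\sqrt{k!}.
$$

The double power series in Eq. (S7) is therefore dominated uniformly in $L$ and $t$.

*Each moment obeys Wick's rule.* Both $Y$ and $Y'$ are $\epsilon$ times a sum of $O(L^d)$ localized terms of zero mean. Truncate each term at radius $(\log L)^2$ and subtract its mean. The error is smaller than any power of $1/L$.

A product of $k$ such terms has zero expectation unless every factor overlaps another. Arrangements containing a cluster of three or more factors number $O(L^{d(k-1)/2})$, up to logarithms. They vanish against the prefactor $\epsilon^k=O(L^{-dk/2})$. Only pairings remain, and letting the pairs overlap adds an error of the same order.

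The pair expectations are

$$
\langle Y^2\rangle=\langle Y'^2\rangle=-\lambda,\qquad\langle YY'\rangle=-\lambda e^{-i\Delta t}G_L(\tau).
$$

The Wick series sums to $\exp\left[\frac12\langle Y^2\rangle+\frac12\langle Y'^2\rangle-\langle YY'\rangle\right]$, which is Eq. (4). ∎

## The tower: proof of the Corollary

Theorems 1(b) and 2 give

$$
e^{i(E_0+n\Delta)t}\langle D|e^{-iHt}|D\rangle=e^{-\lambda}\sum_{k\ge0}\frac{\lambda^k}{k!}\,e^{-i(k-n)\tau/\epsilon^2}\,G(\tau)^k+o(1).
$$

This holds uniformly on bounded intervals of $\tau$, and for negative $\tau$ by complex conjugation.

Integrate against a smooth, compactly supported function of $\tau$. The terms $k\ne n$ vanish as $\epsilon\to0$, by the Riemann–Lebesgue lemma and dominated convergence. The term $k=n$ is the Fourier transform of $e^{-\lambda}\lambda^n\mu^{*n}/n!$. The Fourier transforms of these test functions are dense among continuous functions vanishing at infinity, which proves vague convergence.

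For bosons, $\mu^{*n}$ has an atom of weight at least $Z^n$ at $nE_B$. For fermions, its atoms have total weight at most $w_d^n$. ∎
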